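\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\G{\Gamma} \def\e{\epsilon} \def\w{\wedge} \def\sla{\slashed}
\def\cH{{\cal H}} \def\cF{{\cal F}} \def\cC{{\cal C}} \def\cL{{\cal L}}
\def\cO{{\cal O}} \def\bT{{\mathbb T}} \def\vol{{\rm vol}}
\def\half{\tfrac12}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\centerline{\large\bf An action for the non-Abelian (2,0) equations and their}
\centerline{\large\bf constraints, with a Killing vector of any causal type}
\vskip1.2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}\bigskip
Singh proposed a six-dimensional Yang-Mills action, containing a vector $\eta$, as the origin of the non-Abelian (2,0) equations of Lambert and Papageorgakis. That action is singular for null $\eta$ and does not imply the constraints. Later actions add a second three-form and assume the constraints. We construct a polynomial action which contains only the Lambert-Papageorgakis fields and Lagrange multipliers. When the orbits of $\eta$ are circles, or the multipliers grow sublinearly along them, its field equations give exactly the (2,0) equations and all their constraints. It is supersymmetric with no constraint imposed, on (2,0) supergravity backgrounds with a Killing vector that may be spacelike, timelike or null, and may change type from point to point. We also show that some global condition is unavoidable: if a local quadratic action implies both the wave equation and the constraint locally, then its scalars do not propagate.

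\newpage

\section{Introduction}

A single M5-brane carries a free (2,0) multiplet, made of a self-dual three-form $H$, five scalars $X^I$ and a chiral fermion $\Psi$. No comparable description of several M5-branes is known. On a circle they give 5D super-Yang-Mills (SYM) theory, which may retain much of the six-dimensional physics \cite{doug,lps}. Lambert and Papageorgakis (LP) found a covariant system of equations which expresses this relation \cite{lp}. It contains a gauge field and a vector $\eta$, tied to the tensor by $F=i_\eta H$. It also contains constraints, which say that the interacting fields are covariantly constant along $\eta$. The system makes sense whether $\eta$ is spacelike, timelike or null.

It is natural to ask for an action from which the whole system follows. Singh \cite{singh} argued that the 6D Yang-Mills action of \cite{hs11} is one. That action contains inverse powers of $\eta^2$, and we shall see that it has solutions which violate the constraints. Lambert \cite{lam} obtained the LP equations using Sen's method \cite{sen}, which introduces a second, decoupled three-form. Gustavsson \cite{gus20} extended that approach to supergravity backgrounds with a Killing vector. In both works the constraints are imposed on top of the action. In \cite{gus20} the extra non-Abelian three-form is specified through a postulated variation, and a Chern-Simons term carries a factor $1/\eta^2$. Actions without the extra field have been built separately for spacelike \cite{lo,cj}, timelike \cite{hl} and null vectors \cite{owen,orch,gus23}. The null theory is also a scaling limit of 5D SYM \cite{lm}. As far as we know, no earlier action yields the constraints, or stays regular where $\eta$ changes type.

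Our aim is to give an action with both properties. Its essential part is
\be\label{core}
-\int \theta\w H\w\big(F-\half i_\eta H\big),\qquad H=\star H,\qquad i_\eta\theta=1 ,
\ee
where $H$ is an independent field and $\theta$ is a non-null one-form. Such a $\theta$ can be chosen even where $\eta$ is null, and it drops out of the equations for the physical fields. The constraints are imposed by multipliers. We prove three statements.
\begin{enumerate}
\item In a local quadratic action with a propagating scalar, the wave equation and the constraint cannot both be local consequences of the field equations.
\item For our action the constraints follow locally, and the remaining LP equations follow from periodicity, or sublinear growth, of the multipliers along $\eta$. Conversely, every LP solution is obtained.
\item The action is invariant, for arbitrary field configurations, under every supersymmetry of the background that commutes with $\eta$.
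\end{enumerate}
Several ingredients are borrowed. The use of a preferred one-form for chiral fields goes back to \cite{ht,pst}. Removing multipliers from the field equations by averaging over a fibre is a mechanism used in Kaluza-Klein theory by H\'elein \cite{helein}. Our matter Lagrangian and the variations of $A$, $X$ and $\Psi$ are those of \cite{gus20}, up to conventions. We redo their supersymmetry calculation because we need the terms proportional to the constraints.

Section 2 treats the Abelian obstruction, then the non-Abelian action and its supersymmetry, and then the 5D theories contained in it. Section 3 describes some solutions, including one that crosses a surface where $\eta$ becomes null. We conclude in section 4.

\section{6D gauge theories with a Killing vector}

\subsection{Abelian fields and the constraints}

In flat space with constant non-null $\eta$, the bosonic Abelian action of \cite{singh} is
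\be\label{singh}
\int d^6x\Big[-\frac{(\eta\w F)_{MNP}(\eta\w F)^{MNP}}{12(\eta^2)^2}-\half(\partial_MX^I)^2\Big].
\ee
Take $X^6=\cos(p\cdot x)$ with $p^2=0$ and $p\cdot\eta\neq0$, and set the other fields to zero. This solves the field equations but violates $\eta\cdot\partial X^I=0$. Multiplied by a fixed Lie algebra element, it is also a solution of the non-Abelian action of \cite{singh}, since all commutators vanish. The gauge field constraints do not follow either. Contracting the Bianchi identity with $\eta$ gives $\eta^MD_MF=D(i_\eta F)$, but does not make either side zero.

\head{An obstruction:} This difficulty is not special to \eqref{singh}. Expand any translation-invariant local action with finitely many fields about a constant vacuum. The bosonic quadratic part is $\half\int\phi^T{\sf K}\phi$. Here ${\sf K}={\sf K}^\dagger$ is a matrix of differential operators with constant coefficients, and $\dagger$ is the formal adjoint. Gauge fields, multipliers and higher derivatives are all allowed. Let $X=a\phi$, where $a$ is a row of such operators, and put $u=\eta\cdot\partial$ and $w=\Box-\mu^2$ with $\eta\ne0$. The equations $uX=0$ and $wX=0$ are {\it local consequences} of ${\sf K}\phi=0$ if
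\be\label{loc}
ua=r_1{\sf K},\qquad wa=r_2{\sf K}
\ee
for some rows $r_1,r_2$ of differential operators with constant coefficients.

\head{Result 1.} {\it If \eqref{loc} holds, there is a differential operator $\Delta$ such that every solution of the sourced equation ${\sf K}\phi=a^\dagger J$ obeys
$$u(X-\Delta J)=w(X-\Delta J)=0 .$$}
To see this, set $P=r_1a^\dagger$ and $Q=r_2a^\dagger$, so that $uX=PJ$ and $wX=QJ$. Since $w^\dagger=w$,
\be
wP=r_1(wa)^\dagger=r_1{\sf K}r_2^\dagger=ua\,r_2^\dagger=uQ^\dagger .
\ee
The polynomials $u$ and $w$ are coprime, for any causal type of $\eta$. Hence $P=u\Delta$ and $Q^\dagger=w\Delta$ for a polynomial $\Delta$. Moreover $-u^2\Delta^\dagger=uP^\dagger=r_1{\sf K}r_1^\dagger$ is self-adjoint, so $\Delta^\dagger=\Delta$. Thus $Q=w\Delta$, which proves the claim.

In particular, if $X$ and $J$ vanish at early times, then $X=\Delta J$. The response vanishes outside the support of the source, so nothing propagates. The argument is local and is unchanged by compactification on a spatial circle.

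\head{A global mechanism:} One of the two equations must therefore arise globally. Consider
\be
-\half(\partial X)^2+\lambda\,\eta\cdot\partial X-JX .
\ee
Its equations are $\eta\cdot\partial X=0$ and $\Box X-\eta\cdot\partial\lambda=J$. If the orbits of $\eta$ are circles, averaging the second equation removes $\lambda$. It leaves $\Box X=\bar J$, with $\bar J$ the average of $J$, which is the correct response. We now apply this mechanism to the interacting theory.

\subsection{Non-Abelian chiral fields}

\head{The background:} Let $M$ be a Lorentzian spin six-manifold with mostly plus signature. It carries an $SO(5)$ connection with curvature ${\cal R}^{IJ}$, anti-self-dual three-forms $T^I$, and a symmetric matrix $m^{IJ}$. These are the bosonic data of (2,0) conformal supergravity \cite{bsv}. Let $\eta$ be a Killing vector which generates a free and proper action of $\mathbb R$ or $U(1)$.\footnote{A conformal Killing vector with such a flow is Killing for some metric in the conformal class, and one may work in that frame.} We assume that it preserves the background when accompanied by an $SO(5)$ rotation with generator $S^{IJ}$. Nothing is assumed about $\eta^2$. A reader interested in flat space may set ${\cal R}=T=m=S=0$.

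The gauge group $G$ is compact. Its Lie algebra is real, and a positive invariant inner product is understood in every term of a Lagrangian. We write $D=\nabla+[A,\cdot\,]$ and $F=dA+\half[A,A]$, where $\nabla$ includes the $SO(5)$ connection. The other fields, $H=\star H$, $X^I$ and $\Psi$, are in the adjoint representation. Their covariant Lie derivatives along $\eta$ are
\begin{align}
\cL H&=(i_\eta D+Di_\eta)H,\qquad \cL X^I=D_\eta X^I+S^{IJ}X^J,\nonumber\\
\cL\Psi&=D_\eta\Psi+\tfrac14\big(\nabla_M\eta_N\G^{MN}+S^{IJ}\G^{IJ}\big)\Psi .
\end{align}
The operator $\cL$ annihilates the background tensors. It commutes with $D$ up to the adjoint action of $F_\eta\equiv i_\eta F$.

As in \cite{lp}, $\G^M$ and $\G^I$ are real 11D gamma matrices, with $\G_{012345}\Psi=-\Psi$ and $\G_{012345}\e=\e$. Spinors anticommute, so $\bar\chi\G^{(n)}\psi=(-1)^{n(n+1)/2}\bar\psi\G^{(n)}\chi$ for an antisymmetrised product of $n$ matrices. For $p$-forms,
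$$\sla\alpha=\tfrac1{p!}\alpha_{M_1\dots M_p}\G^{M_1\dots M_p},\qquad \alpha\w\star\gamma=(\alpha,\gamma)\,\vol .$$
The orientation is such that self-dual three-forms annihilate spinors with the chirality of $\Psi$. Anti-self-dual ones then annihilate spinors with the chirality of $\e$. We abbreviate
\begin{gather}
X^{IJ}=[X^I,X^J],\qquad \bT=\sla T^I\G^I,\qquad \tau=T^IX^I,\nonumber\\
\cH=H+\tau,\qquad \cF=F-i_\eta\cH .
\end{gather}
The $SO(5)$ dual $\tilde S^{IJK}$ of $S^{IJ}$ is normalised by $\half S^{KL}\G^{IJKL}\e=\tilde S^{IJK}\G^K\e$. The sign $\simeq$ means equality up to a total derivative.

We also choose two $\eta$-invariant one-forms with
\be
i_\eta\theta=i_\eta\sigma=1,\qquad \theta^2\neq0,\qquad d\sigma=0 .
\ee
They always exist over a small ball in the orbit space: take $\theta=\sigma=ds$, where $\eta=\partial_s$ and the slice $s=0$ is non-null. We assume that they exist on $M$, and comment on twisted circle bundles below. Note that $i_\eta d\theta=0$.

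Two algebraic facts will be used repeatedly. First, every six-form obeys
\be\label{six}
\Omega=\theta\w i_\eta\Omega ,
\ee
because $\theta\w\Omega=0$. Second, for every three-form $Y$ there is a unique self-dual form $\Pi(Y)$ with $\theta\w\Pi(Y)=\theta\w Y$, namely
\be\label{Pi}
\Pi(Y)=(1+\star)\,\frac{i_\theta(\theta\w Y)}{\theta^2}.
\ee
Indeed the fraction is the part of $Y$ orthogonal to $\theta$, and its dual contains $\theta$ as a factor. Uniqueness holds because the self-dual forms and the forms $\theta\w Y$ both span ten-dimensional spaces.

\head{The action:} Let $\Phi=(A,H,X,\Psi)$, and collect the constraints as
\be
\cC=(F_\eta,\ \cL H,\ \cL X,\ \cL\Psi).
\ee
Let $\Lambda$ be multipliers in the dual bundles. The multiplier of $F_\eta$ has five components, since $i_\eta F_\eta=0$. Our action is
\be\label{act}
\int_M\big(L_0+\Lambda\cdot\cC\ \vol\big),\qquad L_0=L_g+L_m,
\ee
where
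\begin{align}
L_g&=-\theta\w\cH\w\big(F-\half i_\eta\cH\big)-\half H\w\tau-\half\sigma\w\theta\w F\w F,\label{Lg}\\
L_m&=\Big[-\half D_MX^ID^MX^I-\half m^{IJ}X^IX^J-\tfrac14\eta^2X^{IJ}X^{IJ}\nonumber\\
&\qquad-\tfrac13\tilde S^{IJK}X^IX^{JK}+\tfrac i2\bar\Psi\cO\Psi\Big]\vol ,\\
\cO\Psi&=\sla D\Psi+\tfrac14\bT\Psi-\sla\eta\G^I[X^I,\Psi].
\end{align}
It is gauge invariant, and polynomial in the fields and in $\eta$. The fields depend freely on all six coordinates. The equations we wish to obtain are
\begin{gather}
\cC=0,\qquad F=i_\eta\cH,\qquad D\cH=i_\eta\star j,\qquad \cO\Psi=0,\nonumber\\
D^2X^I-m^{IJ}X^J+(T^I,H)-\eta^2[X^J,X^{IJ}]\nonumber\\
-\,\tilde S^{IJK}X^{JK}+\tfrac i2[\bar\Psi,\sla\eta\G^I\Psi]=0,\label{LP}
\end{gather}
with $j_M=[X^I,D_MX^I]+\frac i2[\bar\Psi,\G_M\Psi]$. In flat space with constant $\eta$, this is the interacting LP system with all its constraints. Explicitly, it is eqs.~(50) and (51) of \cite{lam} with $[Y^M,U,V]=-\eta^M[U,V]$.

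Call $\Lambda$ {\it admissible} if, when transported along each orbit to a fixed point by the flow of $\cL$, it grows more slowly than linearly in the flow parameter. If the orbits are circles, every $\Lambda$ is admissible, because transport around a circle lies in the compact group $G\times Spin(5)$.\footnote{With Grassmann-valued fermions, we take the holonomy of $A$ around the circle to be an ordinary element of $G$, with no nilpotent part. Its conjugacy class is constant when $F_\eta=0$, so this only specifies the sector.}

\head{Result 2.} {\it The fields $\Phi$ solve \eqref{LP} if and only if there is an admissible $\Lambda$ such that $(\Phi,\Lambda)$ is a stationary point of \eqref{act}.}

\head{Varying the tensor action:} For three-forms, \eqref{six} gives
$$\alpha\w\gamma=\theta\w\gamma\w i_\eta\alpha-\theta\w\alpha\w i_\eta\gamma .$$
Take $\alpha=\delta\cH$ and $\gamma=\cH$. Two forms of the same duality have zero wedge product, so $\delta\cH\w\cH=\delta H\w\tau-H\w\delta\tau$. The variation of $L_g$ at fixed $A$ is therefore $-\theta\w\delta\cH\w\cF-H\w\delta\tau$. Varying $A$ and integrating by parts gives
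$$-(\theta\w D\cH-d\theta\w\cH+\sigma\w d\theta\w F)\w\delta A .$$
We call a variation {\it horizontal} if $i_\eta\delta A=0$. For such variations we apply \eqref{six} to the last two terms, and find
\begin{align}\label{var}
\delta L_g\simeq{}&-\theta\w\delta\cH\w\cF-H\w\delta\tau\nonumber\\
&-\theta\w\big(D\cH+d\theta\w\cF-\sigma\w d\theta\w F_\eta\big)\w\delta A .
\end{align}
The Bianchi identity $DF=0$ supplies one more relation,
\be\label{bian}
i_\eta D\cH=\cL\cH+D\cF .
\ee
No constraint has been used so far.

\head{From the action to the equations:} Varying $\Lambda$ gives $\cC=0$. For a horizontal variation we have $\delta\cC=\cL\,\delta\Phi$. Let $E$ be the Euler-Lagrange expressions of $L_0$ for such variations. Since $\eta$ is divergence free, the field equations include
\be\label{LE}
\cL\Lambda=E .
\ee
Now $E$ is built covariantly from the fields and invariant background tensors, so $\cC=0$ implies $\cL E=0$. Along an orbit, the transported multiplier is then $\Lambda(s)=\Lambda(0)+sE(0)$. Admissibility forces $E=0$.

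It remains to read off these equations. By \eqref{var}, the $H$ equation is $\theta\w\delta H\w\cF=0$ for all self-dual $\delta H$. By \eqref{Pi} this means $\theta\w\cF=0$. Since $i_\eta\cF=F_\eta=0$, contraction with $\eta$ gives $\cF=0$. This step needs $\theta^2\ne0$, but places no condition on $\eta^2$.

The variation of $L_m$ with respect to $A$ is $-\delta A\w\star j$, which equals $\theta\w(i_\eta\star j)\w\delta A$ for horizontal $\delta A$. The $A$ equation is thus
$$\theta\w(D\cH-i_\eta\star j)=0 .$$
By \eqref{bian} the bracket is also annihilated by $i_\eta$, so it vanishes. Finally, $-H\w\delta\tau=(T^I,H)\,\delta X^I\vol$, and the $X$ and $\Psi$ equations are those in \eqref{LP}. These steps are reversible, so \eqref{LP} is equivalent to $\cC=E=0$.

\head{From the equations to the action:} We must still deal with the component of $A$ along $\eta$. In $L_0$ substitute
$$D_M=(D_M-\sigma_M\cL)+\sigma_M\cL,\qquad F=(F-\sigma\w F_\eta)+\sigma\w F_\eta,$$
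and collect all terms containing $\cC$. This gives
\be
L_0=L_5+Z\cdot\cC\ \vol ,
\ee
with $Z$ a covariant polynomial in the fields and their first derivatives. In local coordinates with $\eta=\partial_s$ and $\sigma=ds$, the Lagrangian $L_5$ contains neither $A_s$ nor $s$-derivatives.

Suppose that $\Phi$ solves \eqref{LP}. Then $\cL Z=0$, so $Z\cdot\cL\delta\Phi\simeq0$. Hence $L_5$ is stationary under horizontal variations, as $L_0$ is. It is independent of $A_s$, so it is stationary under all variations. Choose $\Lambda=-Z$, which is admissible. The rest of the Lagrangian, $(\Lambda+Z)\cdot\cC$, is a product of two vanishing factors and is also stationary. This completes the proof of Result 2.

The same decomposition describes all admissible multipliers. The combination $\Lambda+Z$ is constant along the orbits, and is restricted only by the linear equation obtained by varying $A_s$. It obeys no wave equation and does not enter \eqref{LP}. The only derivative across the orbits in $\cC$ acts on $A_s$. At fixed holonomy $A_s$ can be gauge fixed, and the multipliers then do not contribute to the symplectic form on a hypersurface tangent to $\eta$.

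\head{The choice of $\theta$ and $\sigma$:} Neither form appears in \eqref{LP}. At the level of the action, replace $\theta$ by $\theta+\xi$ with $i_\eta\xi=0$. When $\cC=0$, \eqref{six} shows that $L_g$ changes by
\be\label{pst}
-\half\,\theta\w\xi\w\cF\w\cF ,
\ee
which is quadratic in a field equation. This is the analogue of the symmetry which removes the auxiliary scalar in \cite{pst}. Replacing $\sigma$ by $\sigma+d\varphi$, with $\varphi$ invariant, changes $L_g$ by a total derivative plus $\varphi\,\theta\w d\theta\w F_\eta\w F$. The latter is absorbed in $\Lambda$. On a twisted circle bundle, where $\sigma$ exists only patchwise, the local Lagrangians are therefore related by total derivatives and shifts of $\Lambda$. On invariant fields the $\sigma$ term is the 5D Chern-Simons coupling of $A$ to $d\theta$, familiar from \cite{lo,cj}.

\subsection{Supersymmetry}

A supersymmetry of the background is a spinor $\e$ which, with $\kappa=\frac16\sla\nabla\e$, obeys
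\begin{gather}
\nabla_M\e=\G_M\kappa+\tfrac18\bT\G_M\e,\label{K1}\\
(m^{IJ}-\sla{\cal R}^{IJ})\G^J\e+4\G^I\sla\nabla\kappa-\bT\G^I\kappa+\half(\nabla_M\sla T^I)\G^M\e=0 .\label{K2}
\end{gather}
These are the conditions under which the free multiplet is supersymmetric; compare \cite{bsv,gus20}. If $T={\cal R}=0$ and $m^{IJ}=\frac15R\,\delta^{IJ}$, they reduce to the conformal Killing spinor equation. Define
\be
\beta_{MN}=i\bar\e\G_{MN}\Psi,\quad \rho_{MN}=i\bar\e\G_{MN}\G^I[X^I,\Psi],\quad Y=D\beta+i_\eta\star\rho .
\ee
The transformations are
\begin{align}
\delta X^I&=i\bar\e\G^I\Psi,\qquad \delta A=-i_\eta\beta,\qquad \delta H=\Pi(Y-T^I\delta X^I),\nonumber\\
\delta\Psi&=\half\sla H\e+\sla DX^I\G^I\e-4X^I\G^I\kappa+\half\sla\eta\G^{IJ}X^{IJ}\e ,\label{susy}
\end{align}
together with the variation \eqref{dLam} of $\Lambda$.

\head{Result 3.} {\it If $\e$ obeys \eqref{K1}, \eqref{K2} and $\cL\e=0$, then the Lagrangian in \eqref{act} varies into a total derivative for every field configuration.}

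\head{The tensor part:} The variation $\delta A$ is horizontal, so \eqref{var} applies. Equations \eqref{six} and \eqref{bian} give
\begin{align*}
-\theta\w D\cH\w\delta A&=D\cH\w\beta-\theta\w(\cL\cH+D\cF)\w\beta,\\
-\theta\w D\cF\w\beta&\simeq\theta\w D\beta\w\cF-\theta\w d\theta\w(F_\eta\w\beta-\cF\w\delta A).
\end{align*}
The terms containing $d\theta\w\cF$ cancel, and
\begin{align}\label{dLg}
\delta L_g\simeq{}&-\theta\w(\delta\cH-D\beta)\w\cF-\theta\w\cL\cH\w\beta\nonumber\\
&-\theta\w F_\eta\w d\theta\w(\beta+\sigma\w\delta A)+\big[D\cH\w\beta-H\w\delta\tau\big].
\end{align}
Since $\star\cH=H-\tau$, we have $D\cH\w\beta\simeq\half\beta_{NP}D_M(H-\tau)^{MNP}\vol$. Use $\{\G^M,\sla C\}=C^{MNP}\G_{NP}$ for three-forms $C$, together with $\sla H\G^M\e=\sla\tau\e=0$. The square bracket then becomes $i\bar\Psi W_g\vol$, where
\be
W_g=-\half\G^M(D_M\sla H)\e+\half(D_M\sla\tau)\G^M\e-(T^I,H)\G^I\e .
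\ee

\head{The matter part:} The terms of $\delta L_m$ cubic in $\Psi$ are proportional to
$$f_{abc}\,\eta^N\big[(\bar\Psi^a\G^M\Psi^c)(\bar\e\G_{MN}\Psi^b)+(\bar\Psi^a\G_{IN}\Psi^c)(\bar\e\G^I\Psi^b)\big].$$
They vanish by the 11D identity $(C\G^m)_{(\alpha\beta}(C\G_{mn})_{\gamma\delta)}=0$ \cite{bst}, in which $C$ is charge conjugation and $m$ runs over both $M$ and $I$. The other terms of that identity are zero by chirality. What remains is $\delta L_m\simeq i\bar\Psi W_m\vol$, with
\begin{align}
W_m={}&\cO\,\delta\Psi+\eta^N\G_{MN}[X^I,D^MX^I]\e\nonumber\\
&-\big(D^2X^I-m^{IJ}X^J-\eta^2[X^J,X^{IJ}]-\tilde S^{IJK}X^{JK}\big)\G^I\e .
\end{align}
We sort $W_g+W_m$ by field content. We use $\G^M\G^{(n)}\G_M=(-1)^n(6-2n)\G^{(n)}$ for products of $n$ six-dimensional matrices.

\begin{enumerate}
\item {\it Terms linear in $H$.} The derivatives of $H$ cancel. By \eqref{K1} the rest is
$$-\tfrac1{16}\big(\G^M\sla H\sla T^I\G_M+2\sla T^I\sla H\big)\G^I\e-(T^I,H)\G^I\e .$$
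For each $I$, expand $\sla H\sla T=U_0+U_2+U_4+U_6$ by rank. Reversing the order gives $\sla T\sla H=U_0-U_2+U_4-U_6$, so the bracket is $8(U_0-U_6)$. Here $U_0=-(H,T)$. On the chirality of $\e$ the product $\sla H\sla T$ vanishes, and its trace gives $U_6=-U_0$ there. The displayed expression is therefore zero.

\item {\it Terms linear in $D^2X$ and $DX$.} The $D^2X$ terms cancel. The terms containing $\kappa\,DX$ cancel because $\G^M\G^N\G_M=-4\G^N$. Using $\G^M\G^N\sla T\G_M=2\sla T\G^N$, the coefficient of $D_NX^I$ is
$$-\tfrac14\sla T^J\G^N(\G^I\G^J+\G^J\G^I)\e+\half\sla T^I\G^N\e=0 .$$

\item {\it Terms linear in undifferentiated $X$.} Including the $SO(5)$ curvature from $[D_M,D_N]X$, the coefficient of $X^I$ is the left side of \eqref{K2}.

\item {\it Commutators of $X$ with $F$ and $H$.} These come from $[D_M,D_N]X$ and from the Yukawa term. They add up to
$$[\sla F-\sla{(i_\eta H)},X^I]\G^I\e=[\sla\cF,X^I]\G^I\e-\half\sla T^J\sla\eta\G^IX^{IJ}\e .$$

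\item {\it Terms $[X,DX]$.} Their sum is
\begin{align*}
&\big(\sla\eta\G^M\G^I\G^J+\G^M\sla\eta\G^{IJ}+\eta_N\G^{MN}\delta^{IJ}\big)[X^I,D_MX^J]\e\\
&\qquad=(\delta^{IJ}+2\G^{IJ})[X^I,D_\eta X^J]\e .
\end{align*}

\item {\it Other terms quadratic in $X$.} Use $\nabla\cdot\eta=0$ and $\G^M\sla\eta\nabla_M\e=2\nabla_\eta\e-6\sla\eta\kappa$. Apart from $\tilde S^{IJK}X^{JK}\G^I\e$, we get
$$X^{IJ}\G^{IJ}\big(\sla\eta\kappa+\nabla_\eta\e+\half\nabla_M\eta_N\G^{MN}\e\big)+\tfrac18\bT\sla\eta\G^{IJ}X^{IJ}\e .$$
Substituting $\sla\eta\kappa=\nabla_\eta\e-\frac18\bT\sla\eta\e$ turns this into
$$2X^{IJ}\G^{IJ}\big(\nabla_\eta+\tfrac14\nabla_M\eta_N\G^{MN}\big)\e+\half\sla T^J\sla\eta\G^IX^{IJ}\e .$$
The last term cancels the last term in item 4.

\item {\it Terms cubic in $X$.} By the Jacobi identity,
$$\half\eta^2\G^K\G^{IJ}[X^K,X^{IJ}]\e+\eta^2[X^J,X^{IJ}]\G^I\e=0 .$$
\end{enumerate}
The $\tilde S$ term completes the derivatives in items 5 and 6 to $\cL$, because
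\begin{align*}
&(\delta^{IJ}+2\G^{IJ})S^{JK}X^{IK}\e+\half X^{IJ}S^{KL}\G^{IJ}\G^{KL}\e\\
&\qquad=\half X^{IJ}S^{KL}\G^{IJKL}\e=\tilde S^{IJK}X^{JK}\G^I\e .
\end{align*}
Altogether,
\be
W_g+W_m=[\sla\cF,X^I]\G^I\e+(\delta^{IJ}+2\G^{IJ})[X^I,\cL X^J]\e+2X^{IJ}\G^{IJ}\cL\e .
\ee
The last term is zero by assumption. The first contributes
$$\cF\w\star\rho=\theta\w F_\eta\w\star\rho+\theta\w(i_\eta\star\rho)\w\cF$$
to $\delta L_0$. Combining this with \eqref{dLg}, we obtain
\be\label{total}
\delta L_0\simeq-\theta\w(\delta\cH-Y)\w\cF+{\cal N}\cdot\cC\ \vol ,
\ee
where $\cal N$ is defined by
\begin{align}
{\cal N}\cdot\cC\ \vol={}&\theta\w F_\eta\w\big[\star\rho-d\theta\w(\beta+\sigma\w\delta A)\big]-\theta\w(\cL H+T^I\cL X^I)\w\beta\nonumber\\
&+i\bar\Psi(\delta^{IJ}+2\G^{IJ})[X^I,\cL X^J]\e\ \vol .
\end{align}
The first term of \eqref{total} vanishes, since $\delta H$ in \eqref{susy} was chosen so that $\theta\w\delta\cH=\theta\w Y$.

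\head{Including the multipliers:} We have $\delta\cC=\cL(\delta\Phi)$. The derivation $\cL$ annihilates $\e$, $\theta$ and the background, and $[\cL,D]=[F_\eta,\cdot\,]$. Hence $\delta\cC={\cal M}\cC$, where the differential operator $\cal M$ is the linearisation of \eqref{susy} with respect to $(A,H,X,\Psi)$. Define its adjoint by $\Lambda\cdot{\cal M}\cC\simeq({\cal M}^\dagger\Lambda)\cdot\cC$, and set
\be\label{dLam}
\delta\Lambda=-{\cal N}-{\cal M}^\dagger\Lambda .
\ee
Then $\delta(\Lambda\cdot\cC)\simeq-{\cal N}\cdot\cC$, which cancels \eqref{total}. This proves Result 3.

On shell, $\theta$ also drops out of \eqref{susy}. For any self-dual form $h$, the identity in item 1 gives $(Y-\delta\tau,h)=\frac i2\bar\e\sla h\,\cO\Psi$. Thus $Y-\delta\tau$ is self-dual when $\cO\Psi=0$, and then $\delta\cH=Y$. In flat space this is the LP transformation. For constant $\eta$ all sixteen Poincar\'e supersymmetries are present. For null $\eta$ there are eight more, $\e=\sla x\kappa$ with $\kappa$ constant and $\sla\eta\kappa=0$.

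\subsection{5D SYM and its timelike and null partners}

Set $T=0$. Where $\eta^2\neq0$ we may choose $\theta_M=\eta_M/\eta^2$. The $H$ equation of $L_g$ is then solved by $H=(1+\star)(\theta\w F)$, and
\be\label{second}
L_g=-\half(\theta\w F,\theta\w F)\,\vol-\half\sigma\w\theta\w F\w F .
\ee
For constant $\eta$ and $\sigma=\theta$, this is the gauge term of \eqref{singh}. So Singh's Lagrangian is $L_0$ for one choice of $\theta$, with $H$ eliminated, and the poles in $\eta^2$ come from that choice and that elimination.

To see all three types together, take flat space with
\be
\eta=\partial_0+v,\qquad \theta=\sigma=dx^0,\qquad \eta^2=|v|^2-1,
\ee
where $v$ is a Killing vector of $\mathbb R^5$. Write $H=dx^0\w b+\star_5b$, with $b$ a two-form on $\mathbb R^5$ and the slices oriented so that $H$ is self-dual. Then
\be\label{five}
L_g=\big[(b,F)-\half(b,b)-\half(b,i_v\star_5b)\big]\vol .
\ee
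The map $b\mapsto i_v\star_5b$ vanishes on the four components of $b$ along $v$. On the transverse two-forms $b^\pm$ of definite four-dimensional duality it has eigenvalues $\pm|v|$. For constant $v=|v|\partial_5$, eliminating the first four components turns the bracket into
\be
\half F_{i5}F_{i5}+\sum_\pm\Big[(b^\pm,F^\pm)-\half(1\pm|v|)(b^\pm,b^\pm)\Big],\qquad i=1,\dots,4 .
\ee
If $|v|\neq1$ we can also eliminate $b^\pm$. Up to a total derivative the result is
$$\half F_{i5}F_{i5}+\frac{F_{ij}F_{ij}}{4(1-|v|^2)} .$$
For $|v|>1$ this is the gauge term of 5D SYM, with $x^5$ as time. For $|v|<1$ it is that of the Euclidean theory of \cite{hl}. At $|v|=1$ the field $b^-$ becomes a multiplier imposing $F^-=0$. After eliminating $b^+$, shifting $b^-$ and dropping a total derivative, we are left with $\half F_{i5}F_{i5}+(b^-,F^-)$. This is the gauge term of the null theory of \cite{owen}. The Lagrangian \eqref{five} itself is smooth in $v$, and remains valid when $|v|$ varies in space.

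\section{Vacua and solitons}

By Result 2, every solution of \eqref{LP} gives a stationary point of \eqref{act}. We list some with $\Psi=0$ in flat space.

\begin{itemize}
\item Constant commuting $X^I$, with $A=H=0$, solve \eqref{LP} for any $\eta$. They preserve all the constant supersymmetries with $\cL\e=0$.

\item Take any $\eta$-invariant solution of the free tensor multiplet and multiply it by a fixed generator of $G$. Then $i_\eta H$ is closed and locally defines $A$, and \eqref{LP} holds. An example, away from its core, is the self-dual string \cite{hlw}, with $\eta$ any of its symmetries.

\item A theory in which $\eta$ changes type is obtained from \eqref{five} with
\be
v=\omega\,(x^1\partial_2-x^2\partial_1+x^3\partial_4-x^4\partial_3),\qquad \eta^2=\omega^2r^2-1,
\ee
where $r^2=x^ix^i$. The 5D theory is Euclidean for $r<1/\omega$ and Lorentzian for $r>1/\omega$. For constant $\e$, the condition $\cL\e=0$ reads $(\G^{12}+\G^{34})\e=0$. So the action has eight Poincar\'e supersymmetries, valid across the cylinder $r=1/\omega$.

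This theory has smooth non-Abelian solutions, which extend the instantonic solutions of \cite{singh}. Let $\bar A$ be the self-dual $SU(2)$ instanton \cite{bpst} centred at $r=0$, with curvature $\bar F$. It is rotation invariant up to gauge transformations, so $i_v\bar F=\bar D\chi$ for a smooth adjoint scalar $\chi$. Put
\be
A=\bar A+\chi\,dx^+,\qquad H=dx^+\w\bar F,\qquad X^I=0,
\ee
where $x^+=x^0\pm x^5$, with the sign that makes $H$ self-dual. Then
$$F=\bar F-dx^+\w\bar D\chi=i_\eta H,\qquad DH=0 .$$
The constraints follow from these two equations and \eqref{bian}. The eight spinors above obey $\G^{1234}\e=\e$, so they are annihilated by $\sla{\bar F}$ and all are preserved.

On this solution the Yang-Mills term of \eqref{second} has density
$$-\frac{(\bar F,\bar F)}{2(\omega^2r^2-1)} ,$$
with a non-integrable pole on the cylinder. Our Lagrangian \eqref{five} has the smooth density $\half(\bar F,\bar F)$. By \eqref{pst}, the pole is cancelled exactly by the $\sigma$ term in \eqref{second}.
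\end{itemize}

\section{Conclusion}

The action \eqref{act} gives the interacting LP equations together with their constraints, for any compact gauge group. It needs no second propagating three-form, and it is supersymmetric on unconstrained fields. It applies to supergravity backgrounds and to Killing vectors of any causal type, including those whose type changes. On circles no further condition on the multipliers is needed. On non-compact orbits they must grow sublinearly, and Result 1 shows that a purely local derivation would leave no propagating scalars.

The construction has limits. Like the LP system, the theory is five-dimensional on shell, so it is not a Lagrangian for the full (2,0) conformal theory. The free multiplets that accompany the three-algebra formulation of \cite{lp} are not included. We have proved invariance of the action, not off-shell closure of the supersymmetry algebra. Finally, the condition $i_\eta\theta=1$ excludes fixed points of $\eta$. It would be interesting to learn whether the $\sigma$ term determines the degrees of freedom that must be added there.

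\end{document}
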